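\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\PRAM}{\ensuremath{\mathsf{PRAM}}}
\newcommand{\Connect}{\ensuremath{\mathsf{Connect}}}
\newcommand{\Promote}{\ensuremath{\mathsf{Promote}}}
\newcommand{\Relabel}{\ensuremath{\mathsf{Relabel}}}

\title{Near-Optimal Massively Parallel Graph Connectivity, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph connectivity is one of the basic problems of the \emph{Massively Parallel Computations} (\MPC) model. Behnezhad, Dhulipala, Esfandiari, {\L}\k{a}cki and Mirrokni [FOCS 2019] proved that it can be solved with high probability in $O(\log D+\log\log_{m/n}n)$ rounds on graphs of diameter $D$, using $O(n^\delta)$ space per machine and $O(m)$ space in total.

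We give a short, self-contained proof of this theorem. The algorithm repeats three steps: vertices turn small neighborhoods into cliques, a few random vertices move up one level, and every vertex is renamed to the highest vertex within two hops. For the analysis, an edge whose lower endpoint has level $i$ is given cost $4^{-i}$. An argument with two cases shows that each iteration halves the cost of every two-edge walk, and the round complexity follows. The space bound is a direct count that holds for all random choices.
\end{abstract}

\section{Introduction}

Many parallel graph algorithms begin by computing connected components. In the \MPC{} model~\cite{KSV,GSZ}, the round complexity of this task is known up to an additive $O(\log\log n)$, assuming a standard conjecture. The known proofs of the upper bound are long, however, and much of their length goes into following a path through a graph that is being contracted and densified at the same time. This paper asks:
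\begin{center}
\emph{How little is needed to find connected components in $O(\log D+\log\log n)$ rounds?}
\end{center}

\paragraph{The \MPC{} model.}
A simple undirected graph $G$ with $n$ vertices and $m$ edges is given as a list of edges, spread over machines that hold $O(n^\delta)$ words each. Here $\delta\in(0,1)$ is an arbitrary constant. In one round, every machine computes on its own data and then sends and receives $O(n^\delta)$ words. The \emph{total space} is the combined memory of the machines. The task is to label the vertices so that two labels agree exactly when the vertices are connected.

Since $G$ is given by its edges, it has no isolated vertices, and $n\le 2m$. The \emph{diameter} $D$ is the largest diameter of a component. Logarithms are binary unless a base is shown, a base $m/n$ is read as $\max\{2,m/n\}$, and round bounds are read as at least $1$. We assume that $n$ exceeds a suitable constant. \emph{With high probability} (w.h.p.) will mean with probability $1-n^{-\omega(1)}$.

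\paragraph{What we know.}
Andoni \emph{et al.}~\cite{ASSWZ} gave an algorithm with $O(\log D\cdot\log\log_{m/n}n)$ rounds. Behnezhad \emph{et al.}~\cite{BDELM} turned this product into a sum. If telling one cycle from two takes $\Omega(\log n)$ rounds, as is conjectured, then the term $\log D$ is necessary~\cite{BDELM,CC}.

\paragraph{Our contribution.}
We give a new proof of the main theorem of~\cite{BDELM}.

\begin{framed}
\begin{theorem}[main result]\label{thm:main}
For every constant $\delta\in(0,1)$, a randomized \MPC{} algorithm with $O(n^\delta)$ space per machine and $O(m)$ total space finds the connected components of any graph of diameter $D$ in $O(\log D+\log\log_{m/n}n)$ rounds, with high probability. The algorithm is not given $D$.
\end{theorem}
\end{framed}

In particular, it takes $O(\log D)$ rounds if $D\ge\log^\epsilon n$ for a constant $\epsilon>0$, and $O(\log\log n)$ rounds otherwise.\footnote{The sum in Theorem~\ref{thm:main} is the bound proved in~\cite{BDELM} and quoted in~\cite{LTZ,CC,FGG}. Theorem~1 of~\cite{BDELM} words it as these two cases, writing $O(\log\log_{m/n}n)$ for the second. That agrees with the sum whenever $m/n\le 2^{(\log n)^{1-\Omega(1)}}$. For denser graphs the term $\log D$ must be kept, there as here. Otherwise, adding a disjoint clique would solve every instance with $D<\log^\epsilon n$ in $O(1)$ rounds and polynomial total space, against the conditional lower bound of~\cite{CC}.}
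The only outside results we use are Hoeffding's inequality and constant-round sorting and prefix sums.

\paragraph{Comparison with the state-of-the-art.}
The algorithm of~\cite{BDELM} distinguishes active, inactive, saturated and leader vertices, and has two kinds of relabeling. Its progress lemma spans four iterations. The round bound comes from maintaining a path whose vertices pass coins to one another, and the space bound from a second potential function.

The closest work to ours, and the simplest earlier treatment we know of, is by Liu, Tarjan and Zhong~\cite{LTZ}. They obtain the same time bound on the weaker CRCW \PRAM, with success probability $1-1/\mathrm{poly}((m\log n)/n)$, and their progress lemma needs only one iteration. Much of their effort goes into hashing and processor allocation, which \MPC{} does not require. Even with that set aside, their proof keeps a forest of parent pointers, the maintained path and the coins. It needs a further argument for vertices dropped from the end of the path, and it finishes by calling a second connectivity algorithm.

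In our main loop a vertex carries nothing but its level, and the analysis compares shortest-path distances before and after a single iteration. Lemmas~\ref{lem:halve} and~\ref{lem:contract} replace the progress lemma, the path construction and the coin argument together. Lemma~\ref{lem:space} replaces the space potential. The six-step vertex reduction of~\cite{BDELM} is replaced by one coin flip per vertex (Lemma~\ref{lem:shrink}).

Several ingredients are borrowed. Doubly exponential budgets come from~\cite{ASSWZ}. Individual levels, relabeling without following chains, a potential exponential in the level, and an initial reduction of the number of vertices come from~\cite{BDELM}. Raising levels at random regardless of degrees, linking to the highest level nearby, and bounding space by counting the vertices that reach each level follow~\cite{LTZ}. Our vertex reduction is a variant of Reif's random mating~\cite{Reif}. What we believe to be new is that the \emph{middle} vertex of a two-edge walk decides whether to shortcut it, and the analysis by edge costs that this makes so short.

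\subsection{Further Related Work}
Coy and Czumaj~\cite{CC} made the algorithm of~\cite{BDELM} deterministic. Fischer, Giliberti and Grunau~\cite{FGG} simplified the derandomization and reduced its local computation. Both replace the random steps and inherit the analysis of the main loop. Farhadi, Liu and Shi~\cite{FLS} build on~\cite{LTZ} to get a linear-work algorithm whose time depends on the spectral gap. On forests, Balliu \emph{et al.}~\cite{BLMOU} achieve $O(\log D)$ rounds.

\subsection{Paper Organization}
Section~\ref{sec:overview} explains the idea. Section~\ref{sec:main} presents and analyzes the main algorithm, and Section~\ref{sec:linear} brings its total space down to $O(m)$. Appendix~\ref{apx:mpc} reduces each step to sorting and prefix sums.

\section{High-Level Overview of Techniques}\label{sec:overview}

\paragraph{Graph exponentiation.}
If every vertex makes its neighborhood a clique, then every two-edge walk can be replaced by one edge, and $O(\log D)$ repetitions turn every component into a clique. This may create $\Omega(n^2)$ edges. To save space, we give each vertex a \emph{level}, and let it form a clique only on the neighbors of its own level, and only if they are few. Higher levels hold fewer vertices and can afford larger cliques. There are $L+1=O(\log\log_{m/n}n)$ levels.

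\paragraph{The roadmap.}
Consider a walk $u,w,v$, and let $i$ be the lowest level on it. There are two reasons why $w$ might not join $u$ to $v$. Either the walk contains a vertex above level $i$, or $w$ has many neighbors of level $i$. In the second situation, promoting a small random sample of level $i$ lifts one of these neighbors. So in both situations a vertex above level $i$ lies within two hops of all of $u,w,v$. Renaming every vertex to the highest vertex within two hops therefore gives the following.

\medskip
\noindent\textbf{Key property} (made precise in Lemma~\ref{lem:halve})\textbf{.}
In one iteration, either a two-edge walk lies within one level and becomes a single edge, or its lowest level increases.
\medskip

Now let an edge cost $4^{-i}$, where $i$ is the lower level of its ends. Both outcomes at least halve the cost of the walk. Cheapest walks start at cost at most $D$, and no edge costs less than $4^{-L}$. Hence the process ends after $O(\log D+L)$ iterations.

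\section{Main Algorithm: Connectivity with $O(m+n\log^{16}n)$ Total Space}\label{sec:main}

The input of this section is a graph $H_0$ with $N\le n$ vertices, at most $m$ edges and diameter at most $D$. The reader may take $H_0=G$ until Section~\ref{sec:linear}. Define
\[
s_0:=\max\{\log^2 n,\ (m/n)^{1/8}\},\qquad s_{i+1}:=s_i^{7/6},\qquad L:=\min\{i: s_i\ge n\}.
\]
Then $L=\lceil\log_{7/6}\log_{s_0}n\rceil=O(\log\log_{m/n}n)$. The algorithm will use $O(m+Ns_0^8)$ total space, which is $O(m+n\log^{16}n)$.

\subsection{The Algorithm}

We maintain a graph $H$, initially $H_0$, and a label $\pi(x)\in V(H)$ for each $x\in V(H_0)$, initially $\pi(x)=x$. \emph{Every vertex counts as adjacent to itself}, so it is one of its own neighbors and walks may use loops. Loops are not included when we count edges.

Let $f$ map each vertex of $H$ to a vertex in the same component of $H$. To \emph{relabel by $f$} is to replace the vertex set by its image under $f$, each edge $\{u,v\}$ by $\{f(u),f(v)\}$, and $\pi$ by $f\circ\pi$. The map is applied just once, so a vertex $v$ with $f(v)\ne v$ survives if it is the image of another vertex. Surviving vertices keep their own levels. Duplicate edges are always discarded.

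\begin{framed}
\noindent\textbf{Algorithm 1.} Give every vertex level $0$. While $H$ has an edge between distinct vertices, perform the following \emph{iteration}.
\begin{enumerate}[itemsep=2pt,topsep=4pt]
\item \Connect. Call a vertex of level $i$ \emph{light} if it has at most $s_i^3$ neighbors of level $i$, and \emph{heavy} otherwise. Simultaneously, every light vertex joins all pairs of these neighbors.
\item \Promote. Simultaneously for all $i$, let $k_i$ be the number of vertices of level $i$, and draw $\lfloor k_i/s_i^2\rfloor$ of them independently and uniformly, with repetition. The vertices drawn move to level $i+1$.
\item \Relabel. Let $f(v)$ be the vertex of highest level within two hops of $v$, breaking ties by largest identifier. Relabel by $f$.
\end{enumerate}
Return $\pi$. If $\lfloor\log^2 n\rfloor$ iterations do not suffice, stop and report failure.
\end{framed}

No vertex is promoted from level $L$, because $k_L\le n<s_L^2$. So all levels lie in $\{0,\dots,L\}$.

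\subsection{Analysis of Algorithm 1 -- Correctness}

\begin{observation}\label{obs:correct}
After any sequence of relabelings and insertions of edges inside components, $\pi$ maps $V(H_0)$ onto $V(H)$. Moreover, $\pi(x)$ and $\pi(y)$ are connected in $H$ if and only if $x$ and $y$ are connected in $H_0$, and the diameter of $H$ is at most that of $H_0$.
\end{observation}
\begin{proof}
Inserting an edge inside a component preserves these properties. Relabeling by $f$ keeps $\pi$ onto, and maps each walk from $u$ to $v$ to a walk of the same length from $f(u)$ to $f(v)$. Conversely, each new edge has both ends in one old component. So if $f(u)$ and $f(v)$ are connected afterwards, then they were connected before, and so were $u$ and $v$.
\end{proof}

When Algorithm 1 returns, every component of $H$ is a single vertex. Thus $\pi(x)=\pi(y)$ exactly when $x$ and $y$ are connected in $H_0$.

\subsection{Analysis of Algorithm 1 -- Round Complexity}

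Call an iteration \emph{good} if, for all $i$, every heavy vertex of level $i$ has a neighbor of level $i$ that is promoted. Neighbors and levels here refer to the start of the iteration.

\begin{claim}\label{cl:good}
With high probability, all iterations are good.
\end{claim}
\begin{proof}
Fix the state at the start of an iteration and a heavy vertex $w$ of level $i$. Then $k_i>s_i^3$, so there are at least $k_i/(2s_i^2)$ draws from level $i$. Each is a neighbor of $w$ with probability at least $s_i^3/k_i$. All of them miss with probability at most $e^{-s_i/2}\le e^{-(\log^2n)/2}$. Take a union bound over at most $n$ vertices in each of at most $\log^2 n$ iterations.
\end{proof}

The rest of the analysis is deterministic. The \emph{cost} of an edge or loop whose ends have levels $i$ and $j$ is $4^{-\min\{i,j\}}$, and the cost of a walk is the sum over its steps. Let $d(u,v)$ be the least cost of a walk from $u$ to $v$.

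In the next two lemmas we fix a good iteration with relabeling map $f$. We write $\ell$ and $d$ for levels and least costs at its start, $\ell'$ for the levels after \Promote, and $d'$ for least costs at its end.

\begin{lemma}\label{lem:halve}
If $u,w,v$ is a walk of cost $c$ at the start of the iteration, then $d'(f(u),f(v))\le c/2$. The three vertices need not be distinct.
\end{lemma}
\begin{proof}
Let $i=\min\{\ell(u),\ell(w),\ell(v)\}$. Let $Z$ be the set of neighbors of $w$ at the start of the iteration, so that $u,w,v\in Z$.

\emph{Case 1: some $z\in Z$ has $\ell'(z)>i$.} Each of $u,w,v$ is within two hops of $z$, so each of $f(u),f(w),f(v)$ has level at least $i+1$. These three vertices form a walk of cost at most $2\cdot4^{-(i+1)}=4^{-i}/2$. The original walk visits a vertex of level $i$, so $c\ge4^{-i}$.

\emph{Case 2: every $z\in Z$ has $\ell'(z)\le i$.} Then $\ell(u)=\ell(w)=\ell(v)=i$, so $c=2\cdot4^{-i}$. No level-$i$ neighbor of $w$ was promoted and the iteration is good, so $w$ is light. Hence $u$ and $v$ are adjacent after \Connect, and $f(u)$ and $f(v)$ are adjacent at the end. By the choice of $f$, both have level at least $i$, so $d'(f(u),f(v))\le4^{-i}$.
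\end{proof}

\begin{lemma}\label{lem:contract}
If $u$ and $v$ are connected but not adjacent at the start of the iteration, then $d'(f(u),f(v))\le\frac23\,d(u,v)$.
\end{lemma}
\begin{proof}
Take a cheapest walk from $u$ to $v$. If it has an odd number of steps, then it has at least three, and we insert a loop at its highest-level vertex. The loop costs no more than any step of the walk. So in either case we have a walk with an even number of steps and cost at most $\frac43\,d(u,v)$. Cut it into walks of two steps, apply Lemma~\ref{lem:halve} to each, and add up using the triangle inequality for $d'$.
\end{proof}

\begin{lemma}\label{lem:rounds}
With high probability, Algorithm 1 returns after $O(\log D+L)$ iterations.
\end{lemma}
\begin{proof}
By Claim~\ref{cl:good} we may assume that all iterations are good. Let $x$ and $y$ be connected in $H_0$, so that initially $d(x,y)\le D$. Suppose that $\pi(x)$ and $\pi(y)$ are not adjacent after $t$ iterations. Adjacent labels stay adjacent, so Lemma~\ref{lem:contract} applied to the labels of $x$ and $y$ in each of these iterations. Since every edge costs at least $4^{-L}$,
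\[
4^{-L}\le(2/3)^t\,D .
\]
This is false for $t=\lfloor\log_{3/2}(4^LD)\rfloor+1$. By Observation~\ref{obs:correct}, every component of $H$ is therefore a clique after at most $t$ iterations. In one more iteration, all vertices of a clique choose the same image, and the algorithm returns. Finally, $t+1=O(\log D+L)=O(\log n)$ is below the cutoff $\lfloor\log^2n\rfloor$.
\end{proof}

\subsection{Analysis of Algorithm 1 -- Implementation Details \& Space}

\begin{lemma}\label{lem:space}
For all random choices, \Connect{} generates at most $Ns_0^8$ ordered pairs over the whole execution, counted with repetition.
\end{lemma}
\begin{proof}
Let $n_i$ be the number of vertices that ever have level $i$, so $n_0=N$. An iteration promotes at most $n_i/s_i^2$ of them to level $i+1$, and there are at most $\log^2n\le s_i$ iterations. Thus $n_{i+1}\le n_i/s_i$. As $s_{i+1}^6=s_i^7$, we get
\[
n_{i+1}s_{i+1}^6\le n_is_i^6\le\dots\le Ns_0^6 .
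\]
A light vertex of level $i$ generates at most $s_i^6$ pairs in an iteration. So each level generates at most $Ns_0^6$ pairs in each iteration. There are $L+1\le s_0$ levels and at most $s_0$ iterations.
\end{proof}

Relabeling never increases the number of edges, so $H$ always has at most $T:=m+Ns_0^8$ edges. An iteration consists of $O(1)$ sorts and prefix sums on $O(T)$ records, as shown in Appendix~\ref{apx:mpc}. Together with Observation~\ref{obs:correct} and Lemma~\ref{lem:rounds}, this gives the following.

\begin{lemma}\label{lem:main}
With high probability, Algorithm 1 finds the components of $H_0$ in $O(\log D+\log\log_{m/n}n)$ rounds. It uses $O(n^\delta)$ space per machine and $O(m+Ns_0^8)$ total space.
\end{lemma}

\section{Improving Total Space to $O(m)$}\label{sec:linear}

It remains to bring the number of vertices down to $m/s_0^8$. We use the following step, which takes $O(1)$ rounds and $O(m)$ total space (Appendix~\ref{apx:mpc}). A vertex is \emph{isolated} if it has no neighbor but itself.

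\begin{framed}
\noindent\textbf{Algorithm 2.} Color each vertex red or blue by an independent fair coin. Call a vertex \emph{mixed} if it has a neighbor of the other color, and choose a color that contains at least half of the mixed vertices. Let $f$ send each mixed vertex of this color to a neighbor of the other color, and fix all other vertices. Relabel by $f$.
\end{framed}

\begin{lemma}\label{lem:shrink}
On a graph with $N$ vertices, none of them isolated, Algorithm 2 leaves at most $0.9N$ vertices with probability at least $1-e^{-N/100}$.
\end{lemma}
\begin{proof}
For the analysis, fix a rooted spanning tree of each component. There are $k\ge N/2$ non-root vertices. Revealing the colors from the roots downwards shows that each of them differs in color from its parent with probability $1/2$, independently of the others. By Hoeffding's inequality~\cite{Hoeffding}, $k$ fair coins show fewer than $(1/2-\eta)k$ heads with probability at most $e^{-2\eta^2k}$. Take $\eta=0.1$. Except with probability $e^{-N/100}$, at least $0.4k\ge N/5$ vertices are mixed. Then $f$ moves at least $N/10$ vertices, and none of these is in the image of $f$.
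\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\ge n\log^{16}n$, then $ns_0^8=m$, and Lemma~\ref{lem:main} with $H_0=G$ is the theorem.

Otherwise $s_0^8=\log^{16}n$. Starting from $G$, repeat the following while more than $m/\log^{16}n$ vertices remain: run Algorithm 2, and set aside all vertices that have become isolated. By Observation~\ref{obs:correct}, a vertex that is set aside is the label of exactly one whole component of $G$, so that component is finished.

Each run starts with more than $n/(2\log^{16}n)$ vertices, so by Lemma~\ref{lem:shrink} it removes at least a tenth of them w.h.p. Since $n\le2m$, w.h.p.\ there are $O(\log\log n)$ runs. This is $O(\log\log_{m/n}n)$, because $m/n<\log^{16}n$.

The remaining graph $H_0$ has $N\le m/s_0^8$ vertices and at most $m$ edges. By Observation~\ref{obs:correct}, its diameter is at most $D$ and its components correspond to the unfinished components of $G$. Lemma~\ref{lem:main} finds them w.h.p.\ in $O(\log D+\log\log_{m/n}n)$ rounds and $O(m)$ total space. Composing the two labelings gives the components of $G$. Neither algorithm refers to $D$.
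\end{proof}

\appendix
\section{\MPC{} Implementation}\label{apx:mpc}

\subsection{Primitives}

A \emph{record} consists of $O(1)$ words. We use the following standard result; see also~\cite[Section 2.2]{CC}.

\begin{fact}[\cite{Goodrich,GSZ}]
For every constant $\gamma>0$, one can sort $K$ records, or compute their prefix sums under an associative operation, deterministically in $O(1)$ rounds with $O(K^\gamma)$ space per machine and $O(K)$ total space.
\end{fact}

We always have $K=O(T)=O(n^2)$, so $\gamma=\delta/2$ suffices. Two further operations follow within the same bounds.
\begin{itemize}[itemsep=2pt]
\item \textbf{Grouping.} Sort the records by a key, and run prefix sums forwards and backwards, restarting whenever the key changes. Each record learns its index in its group, the size of the group, and the maximum of any field over the group. Keeping the records of index $1$ removes duplicates.
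\item \textbf{Lookup.} Given a table with at most one entry per key, any number of requests can read it at once. Group the requests together with the entries, give each request the value $-\infty$, and take maxima.
\end{itemize}

\subsection{Algorithm Implementation}

We store $H$ as one record $(w,x)$ for every vertex $w$ and every neighbor $x$ of $w$, including $x=w$. Levels and labels are stored as tables. Computing $n$ and $m$ and testing the stopping conditions are counting tasks, done by grouping. Given a table for $f$, relabeling consists of lookups and the removal of duplicates.

\paragraph{Implementing \Connect.}
Look up the levels, select the records $(w,x)$ whose two levels agree, and group them by $w$. This gives the number $a_w$ of same-level neighbors of $w$, which tells whether $w$ is light. It also gives a table that maps $(w,j)$ to the $j$th of these neighbors.

A prefix sum assigns consecutive intervals of $a_w^2$ integers to the light vertices $w$. These intervals partition $\{1,\dots,A\}$, where $A\le T$ by Lemma~\ref{lem:space}. The machines create one record for each integer up to $A$, in equal shares. Sort these records together with the left endpoints of the intervals, and copy the data of each endpoint forwards by a prefix sum. Each integer now knows its vertex $w$, the number $a_w$, and its offset in the interval. It reads the offset as a pair $(j,j')\in\{1,\dots,a_w\}^2$, looks up $(w,j)$ and $(w,j')$, and outputs the resulting pair of vertices. Finally, remove duplicates. No neighborhood has to fit on one machine.

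\paragraph{Implementing \Promote.}
Group the vertices by level, so that each vertex of level $i$ learns $k_i$ and its own index. Each vertex of index at most $\lfloor k_i/s_i^2\rfloor$ outputs $(i,j)$ for a uniformly random $j\in\{1,\dots,k_i\}$. After duplicates are removed, every vertex looks up whether its own level and index were output.

\paragraph{Implementing \Relabel.}
Give each vertex the value (level, identifier), ordered lexicographically. One lookup and one grouping replace the value of every vertex by the maximum over its neighbors. Doing this twice yields $f$.

\paragraph{Implementing Algorithm 2.}
Each record $(w,x)$ looks up its two colors. Grouping the records with different colors by $w$ finds the mixed vertices and one neighbor of the other color for each. Counting the mixed vertices of each color then determines $f$.

\end{document}
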